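\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\O}{\mathfrak{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{Local zeta functions of algebras without a pole at zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Subalgebra growth, ideal growth, poles, zeta functions}
\subjclass[2020]{11M41, 11S40, 17A01}

\begin{document}

\begin{abstract}
Rossmann conjectured that the local subalgebra and ideal zeta functions of every finite-dimensional $p$-adic algebra have a pole at $s=0$. We disprove both halves of this conjecture. For ideals, we construct a single metabelian ring whose local zeta functions are regular at $s=0$ for all but finitely many primes, as is its topological zeta function. For subalgebras, we give a $2$-adic algebra of dimension three whose zeta function has no pole on the whole line $\operatorname{Re}(s)=0$. Dimension three is the least possible.
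\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Zeta functions of algebras}

Let $\O$ be a compact discrete valuation ring of characteristic $0$, with residue field $\F_q$ of characteristic $p$. An $n$-dimensional $\O$-algebra is a free $\O$-module $A$ of rank $n$ with a bilinear multiplication, on which no identities are imposed. Write $a_{q^i}(A)$ and $a^\lhd_{q^i}(A)$ for the numbers of subalgebras and of two-sided ideals of index $q^i$. Following Grunewald, Segal, and Smith \cite{GSS}, we consider
\[
\zeta_A(t)=\sum_{i\ge0}a_{q^i}(A)\,t^i,\qquad
\zeta^\lhd_A(t)=\sum_{i\ge0}a^\lhd_{q^i}(A)\,t^i,\qquad t=q^{-s}.
\]
For the zero multiplication, both are equal to
$\zeta_{\O^n}(t)=\prod_{i=0}^{n-1}(1-q^it)^{-1}$.

\subsection*{Notation}

We fix a uniformizer $\pi$ of $\O$ and denote the valuation by $\nu$. The valuation of a vector is the least valuation of its entries, and vectors of valuation $0$ are called primitive. A \emph{ring} is a $\Z$-algebra of finite rank in the above sense. For submodules $H,H'$ of an algebra, $HH'$ is the span of all products $hh'$.

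\subsection*{Poles and $p$-asymptotics}

The functions $\zeta_A$ and $\zeta_A^\lhd$ are rational \cite{GSS}, and their denominators divide products of factors $1-q^at^b$ with $a\ge0$; see the introduction of \cite{Reu}. So the smallest possible real pole is $s=0$, that is, $t=1$. Rossmann made two predictions about this point. We state them in the form given in \cite{Reu}.

\begin{conjecture}[{Rossmann \cite[Conjecture II]{Ros15}}]\label{conj:pole}
For every non-zero finite-dimensional $\O$-algebra $A$, the point $t=1$ is a pole of $\zeta_A(t)$ and of $\zeta^\lhd_A(t)$.
\end{conjecture}

\begin{conjecture}[{Rossmann \cite[Conjecture IV]{Ros15}}]\label{conj:res}
If $A$ is nilpotent of dimension $n$, then these poles are simple and have the same residue as that of $\zeta_{\O^n}(t)$.
\end{conjecture}

Reunbrouck \cite{Reu} approached both conjectures through the $p$-adic behaviour of the coefficients. For residually nilpotent algebras he showed that all coefficients are congruent to $1$ modulo $q$, and derived Conjecture~\ref{conj:pole} for this class. He also proved Conjecture~\ref{conj:res} in class $2$, and for the subalgebras of graded algebras. Petschick and Reunbrouck \cite{PR} have since removed the grading hypothesis, in a paper that also studies the small poles of soluble algebras. In another direction, Rossmann \cite[Theorem D]{Ros17} established the pole at $s=0$, for almost all primes, for submodules invariant under one endomorphism. To our knowledge, Conjecture~\ref{conj:pole} has remained open in general.

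We show that it is false. For ideals, the failure is not confined to exceptional primes.

\begin{thmx}\label{thm:A}
There exist a ring $A$ with $A^2A^2=0$, a number $p_0$, and a rational function $R$ in two variables over $\Q$, such that for every $\O$ of residue characteristic $p>p_0$,
\[
\zeta^\lhd_{A\otimes\O}(t)=R(q,t),\quad\text{and this function has no pole at }t=1.
\]
The topological ideal zeta function of $A$ has no pole at $s=0$ either.
\end{thmx}

Thus, if nilpotency is weakened to solubility in Conjecture~\ref{conj:res}, not even the existence of the pole survives.

By the shape of the denominators, the coefficients of a zeta function tend to $0$ $p$-adically if and only if it has no pole on the circle $|t|=1$. One might therefore hope to save Conjecture~\ref{conj:pole} in the $p$-asymptotic form considered in \cite{Reu}, which asks only that the coefficients do not tend to $0$. For subalgebras this fails as well.

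\begin{thmx}\label{thm:B}
Let $A$ be the $\Z_2$-algebra with basis $e,f,z$ in which $zA=Az=0$ and
\[
e^2=4f,\qquad ef=f,\qquad fe=e-f,\qquad f^2=e+f.
\]
Then
\[
\zeta_A(t)=\frac{1+2t+6t^2+10t^3+16t^4+16t^5+16t^6}{(1-4t^3)(1-8t^5)}.
\]
In particular, $\zeta_A$ has no pole with $\operatorname{Re}(s)=0$, and $a_{2^i}(A)\to0$ in $\Z_2$. In contrast, over any $\O$, the subalgebra zeta function of an algebra of dimension $1$ or $2$ has a simple pole at $t=1$.
\end{thmx}

\subsection*{Setup of the paper}

Theorem~\ref{thm:A} is proved in Section~\ref{sec:ideals}. We attach a ring to a matrix of forms on $\PP^3$. Its ideal zeta function has at most a double pole at $t=1$, and the two polar coefficients depend only on how the matrix degenerates. A point where three non-coplanar lines of degeneracy meet can contribute to the leading coefficient with a negative sign. We use such points to cancel that coefficient, and three other kinds of degeneracy to cancel the next one.

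The enumeration of ideals by the elementary divisors of a lattice in the derived ring is Voll's method for nilpotent rings of class $2$ \cite{Voll04,Voll05}, which builds on \cite{GSS}. Our use of it is modelled on his treatment of Pfaffian hypersurfaces without lines \cite{Voll05}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:sub}, using the weights of homothety classes from \cite{Voll10}. Section~\ref{sec:open} lists what we leave open.

\section{Ideals}\label{sec:ideals}

\subsection{Rings attached to matrices of forms}

Let $\eta=(\eta_0,\eta_1,\eta_2,\eta_3)$ be coordinates on $\PP^3$.

\begin{definition}
A matrix $E$ over $\Z[\eta]$ is \emph{admissible} if each row consists of forms of a common degree at most $2$, and there are at most three times as many rows as columns. If $E$ has $m$ columns, $r\ge1$, and $\eta\in\PP^3(\O/\pi^r)$, let $\kappa(\eta,r)$ be the length of the kernel of $E(\eta)$ on $(\O/\pi^r)^m$. We put $\kappa(\eta,0)=0$.
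\end{definition}

Let $E$ be admissible with $m$ columns. Replace each row of degree $d$ by its four multiples by $\eta_0^{2-d},\dots,\eta_3^{2-d}$. This does not change $\kappa$, and it leaves at most $12m$ rows, all quadratic.

Let $X=(\Z^4)^m$, with elements $\xi=(\xi_1,\dots,\xi_m)$. We list the following integral bilinear forms in $(\eta,\xi)$:
\begin{itemize}
\item the six coordinates of $\eta\wedge\xi_i$, for each $i$;
\item for each quadratic row $(g_1,\dots,g_m)$, the form $\sum_i\tilde g_i(\eta,\xi_i)$, where $\tilde g_i$ is an integral bilinear form with $\tilde g_i(\eta,\eta)=g_i(\eta)$.
\end{itemize}
Adding zero forms if necessary, we obtain exactly $18m$ forms $b_1,\dots,b_{18m}$. Let $W\cong\Z^4$ be the group of linear forms in $\eta$, so that $b_j(\cdot,\xi)\in W$. Let $Y$ be free abelian on $y_1,\dots,y_{18m}$, and let $X'=\Hom(Y,W)$. Define
\[
A_E=\Z z\oplus X\oplus X'\oplus Y\oplus W,
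\]
with the products
\[
z\cdot w=w,\qquad \xi\cdot y_j=b_j(\cdot,\xi),\qquad y\cdot x'=x'(y)
\qquad(w\in W,\ \xi\in X,\ y\in Y,\ x'\in X').
\]
All other products between the summands, including those in the reverse order, are zero. We have $A_E^2=W$ and $WW=0$. The rank of $A_E$ is $n=94m+5$. Put
\[
c_i=(18m+1)i+22m+1\quad(1\le i\le4),\qquad \sigma=c_1-2=40m,
\]
and note that
\begin{equation}\label{eq:c}
c_4=n,\qquad 2c_3-c_2=n,\qquad 3c_3-c_1=2n.
\end{equation}

From now on we tensor with $\O$, keeping the names of the summands. For a sublattice $\Lambda\le W$ of finite index there are a basis $\theta_1,\dots,\theta_4$ of the dual lattice $\O^4$ and integers $\lambda_1\ge\dots\ge\lambda_4\ge0$ such that
\[
\Lambda=\{w\in W\mid w(\theta_i)\equiv0\bmod\pi^{\lambda_i}\text{ for all }i\}.
\]
Put $r_i=\lambda_i-\lambda_{i+1}$, with $\lambda_5=0$. If $r_1>0$, the class $\eta_\Lambda$ of $\theta_1$ in $\PP^3(\O/\pi^{r_1})$ depends only on $\Lambda$. Indeed, $\pi^{r_1}\O^4+\O\theta_1$ is the set of functionals mapping $\Lambda\cap\pi^{\lambda_2}W$ into $\pi^{\lambda_1}\O$.

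\begin{proposition}\label{prop:ring}
We have
\[
\zeta^\lhd_{A_E\otimes\O}(t)=\zeta_{\O^{n-4}}(t)\sum_{\Lambda\le W}t^{\,c_1r_1+c_2r_2+c_3r_3+c_4r_4-\kappa(\eta_\Lambda,r_1)}.
\]
\end{proposition}

\begin{proof}
Write $S=\O z\oplus X\oplus X'\oplus Y$. Left multiplication by $z$ is the projection onto $W$ along $S$. So every ideal is of the form $I\oplus\Lambda$ with $I\le S$ and $\Lambda\le W$. Such a sum is an ideal if and only if $I$ lies in the lattice $S(\Lambda)$ of those elements of $S$ all of whose left and right products lie in $\Lambda$. An element $cz+\xi+x'+y$ belongs to $S(\Lambda)$ if and only if
\[
c\in\pi^{\lambda_1}\O,\qquad y\in\pi^{\lambda_1}Y,\qquad x'(Y)\subseteq\Lambda,\qquad \xi\cdot Y\subseteq\Lambda .
\]
The second condition comes from $y\cdot X'\subseteq\Lambda$, and it implies $X\cdot y\subseteq\Lambda$. With $|\lambda|=\sum\lambda_i$, the first three conditions define sublattices of colengths $\lambda_1$, $18m\lambda_1$, and $18m|\lambda|$.

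The fourth condition says that $b_j(\theta_l,\xi)\equiv0\bmod\pi^{\lambda_l}$ for all $j$ and $l$. In particular, $\theta_1\wedge\xi_i\equiv\theta_2\wedge\xi_i\equiv0\bmod\pi^{\lambda_2}$. This forces $\xi=\pi^{\lambda_2}\xi'$ with $\xi'\in X$, and then all conditions with $l\ge2$ hold. Those with $l=1$ say that $\xi'_i\equiv x_i\theta_1\bmod\pi^{r_1}$ for a vector $x$ with $E(\theta_1)x\equiv0\bmod\pi^{r_1}$. Hence the fourth condition has colength
\[
4m\lambda_2+4mr_1-\kappa(\eta_\Lambda,r_1)=4m\lambda_1-\kappa(\eta_\Lambda,r_1).
\]
Therefore $S(\Lambda)\oplus\Lambda$ has colength $(18m+1)|\lambda|+(22m+1)\lambda_1-\kappa(\eta_\Lambda,r_1)$ in $A_E\otimes\O$. This is the stated exponent, because $|\lambda|=\sum ir_i$ and $\lambda_1=\sum r_i$. Summing over $I\le S(\Lambda)\cong\O^{n-4}$ gives the factor $\zeta_{\O^{n-4}}(t)$.
\end{proof}

\subsection{Summing over lattices}

Put $\Pi=1+q+q^2+q^3$ and
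\begin{align*}
P_0&=1+(1+q+2q^2+q^3)t^{c_2}+(1+q+q^2)t^{c_3}+(q^2+q^3+q^4)t^{c_2+c_3},\\
P_1&=1+(q^2+q^3)t^{c_2}+(q+q^2)t^{c_3}+q^4t^{c_2+c_3},\\
Q&=(1-q^3t^{c_1})P_0/P_1+\Pi t^{c_1}.
\end{align*}
These depend on $E$ only through $m$. The remaining dependence on $E$ is recorded by
\begin{equation}\label{eq:D}
D_E=\sum_{r\ge1}t^{c_1r}\sum_{\eta\in\PP^3(\O/\pi^r)}\left(t^{-\kappa(\eta,r)}-t^{-\kappa(\eta,r-1)}\right).
\end{equation}

\begin{proposition}\label{prop:formula}
We have
\[
\zeta^\lhd_{A_E\otimes\O}(t)=\frac{\zeta_{\O^{n-4}}(t)\;P_1\cdot(Q+D_E)}{(1-t^n)(1-q^3t^{c_1})(1-q^4t^{c_2})(1-q^3t^{c_3})}.
\]
\end{proposition}

\begin{proof}
We use the standard count of lattices by type (see \cite[Section 3.1]{Voll10}). The number of $\Lambda$ with given $r_1,\dots,r_4$ is
\[
\tbinom{4}{J}_{q^{-1}}\,q^{3r_1+4r_2+3r_3},\qquad J=\{i\le3\mid r_i>0\},
\]
where $\binom4J$ is the Gaussian multinomial coefficient counting flags with dimension set $J$. If $r_1>0$, then by transitivity of $\mathrm{GL}_4(\O)$ these lattices are equally distributed over the $\binom41_{q^{-1}}q^{3r_1}$ values of $\eta_\Lambda$.

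Write $y=q^{-1}$, and let $J\setminus\{1\}$ run through $\emptyset,\{2\},\{3\},\{2,3\}$. For $r_1=0$, the number of lattices is $q^{4r_2+3r_3}$ times, respectively,
\[
1,\qquad(1+y^2)(1+y+y^2),\qquad(1+y)(1+y^2),\qquad(1+y)(1+y^2)(1+y+y^2).
\]
For $r_1>0$ and fixed $\eta_\Lambda$, it is $q^{4r_2+3r_3}$ times
\[
1,\qquad1+y+y^2,\qquad1+y+y^2,\qquad(1+y)(1+y+y^2).
\]
Summing the geometric series in $r_2,r_3,r_4$ turns the sum in Proposition~\ref{prop:ring} into
\[
\frac{P_0+P_1Z}{(1-t^n)(1-q^4t^{c_2})(1-q^3t^{c_3})},\qquad
Z=\sum_{r\ge1}t^{c_1r}\sum_{\eta\in\PP^3(\O/\pi^r)}t^{-\kappa(\eta,r)}.
\]
There are $\Pi$ points modulo $\pi$, and each point modulo $\pi^r$ has $q^3$ lifts modulo $\pi^{r+1}$. Hence $(1-q^3t^{c_1})Z=\Pi t^{c_1}+D_E$.
\end{proof}

Our task is thus to make $Q+D_E$ vanish to order two at $t=1$. We set $\varepsilon=t-1$ and write $\equiv$, for rational functions, to mean equality up to $O(\varepsilon^2)$. All expansions will be expressed through
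\[
\phi_1=\frac{1+q}{1-q},\qquad\phi_3=\frac{1-q^2}{1+q+q^2},\qquad\phi_4=\frac{1-q^2}{1+q^2}.
\]

\begin{lemma}\label{lem:Q}
We have $Q\equiv4+\bigl(2c_1+2n\phi_3-n\phi_4\bigr)\varepsilon$.
\end{lemma}

\begin{proof}
At $t=1$,
\begin{gather*}
P_0=(1+q^2)(3+2q+q^2),\qquad P_1=(1+q^2)(1+q+q^2),\\
P_0'=c_2(1+q+3q^2+2q^3+q^4)+c_3(1+q+2q^2+q^3+q^4),\\
P_1'=c_2(q^2+q^3+q^4)+c_3(q+q^2+q^4).
\end{gather*}
For $U=P_0/P_1$ this gives $(1-q^3)U(1)+\Pi=4$ and $\Pi-q^3U(1)=2-\phi_3$, as well as
\[
(1-q^3)U'(1)=c_2\frac{1-q^2}{1+q^2}+c_3\frac{(1-q)^3(1+q)}{(1+q^2)(1+q+q^2)}=c_2\phi_4+c_3(3\phi_3-2\phi_4).
\]
Thus $Q(1)=4$ and $Q'(1)=2c_1+(3c_3-c_1)\phi_3-(2c_3-c_2)\phi_4$. Now apply \eqref{eq:c}.
\end{proof}

\subsection{Four families of matrices}

The matrix $E$ will be block diagonal. In this subsection we fix $c_1=\sigma+2$ with $\sigma\ge1$, and use \eqref{eq:D} with this value of $c_1$ for each block, whatever its size. Put $u=t^{\sigma+1}$.

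The sum \eqref{eq:D} splits according to the \emph{residue discs}, the fibres of reduction to $\PP^3(\F_q)$. A disc contributes only if the matrix has a non-zero kernel at the corresponding point of $\PP^3(\F_q)$. We call the set of these points the \emph{support} of the matrix. Any three linear forms which vanish at such a point and are independent modulo $\pi$ give, after division by a coordinate that is a unit on the disc, coordinates $x,y,z\in\pi\O$ on the disc.

Say that a disc has \emph{type} $\mathfrak a$, for an ideal $\mathfrak a\subseteq\O[x,y,z]$, if on it $\kappa(\eta,r)=\min\{r,\nu(\mathfrak a(\eta))\}$. Let $n_r$ be the number of zeros of $\mathfrak a$ in $(\pi\O/\pi^r)^3$. Only these zeros contribute to the $r$-th term of \eqref{eq:D}, and each contributes $t^{c_1r}(t^{-r}-t^{1-r})$. So the disc contributes
\begin{equation}\label{eq:disc}
(1-t)\,\cP_{\mathfrak a},\qquad\text{where }\cP_{\mathfrak a}=\sum_{r\ge1}n_ru^r .
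\end{equation}

\begin{lemma}\label{lem:types}
Let $g_e$ be a product of $e$ linear forms in $x,y$ which are pairwise independent modulo $\pi$. For the following ideals, $\cP_{\mathfrak a}$ is a rational function of $q$ and $t$, whose denominator is a product of factors $1-q^it^j$ with $i,j\ge1$. Its value at $t=1$ is as shown.
\[
\begin{array}{c|ccccc}
\mathfrak a&(x,y)&(x,y,z^2)&(x^2,y^2,z^2)&(g_2,z)&(g_3,z)\\\hline
\rule{0pt}{14pt}\cP_{\mathfrak a}|_{t=1}&\frac1{1-q}=\frac12(\phi_1+1)&\phi_1&\frac13\phi_1+\frac23\phi_3&1&\frac32-\frac12\phi_4
\end{array}
\]
\end{lemma}

\begin{proof}
In the first three cases $n_r$ equals $q^{r-1}$, $q^{\lfloor r/2\rfloor}$, and $q^{3\lfloor r/2\rfloor}$. The series are
\[
\frac{u}{1-qu},\qquad\frac{u+qu^2}{1-qu^2},\qquad\frac{u+q^3u^2}{1-q^3u^2},
\]
and $(1+q^3)/(1-q^3)=\frac13\phi_1+\frac23\phi_3$.

For $(g_e,z)$ we have $n_r=q^{2r-2}$ if $r\le e$. For $r>e$, write $(x,y)=\pi(x',y')$. The condition becomes $g_e(x',y')\equiv0\bmod\pi^{r-e}$. Modulo $\pi^{r-e}$ this has $n_{r-e}$ imprimitive and $e(q-1)q^{r-e-1}$ primitive solutions, and each has $q^{2e-2}$ lifts modulo $\pi^{r-1}$. Hence
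\[
(1-q^{2e-2}u^e)\,\cP_{\mathfrak a}=\sum_{r=1}^eq^{2r-2}u^r+\frac{e(q-1)q^{2e-2}u^{e+1}}{1-qu}.
\]
At $u=1$ we obtain $1$ for $e=2$, and $(1+2q^2)/(1+q^2)=\frac32-\frac12\phi_4$ for $e=3$.
\end{proof}

We now define the blocks. Each row is written as a linear form in the column variables $x_i$.
\begin{itemize}
\item For $k\ge3$, put $l_i=\eta_0+i\eta_1+i^2\eta_2+i^3\eta_3$ for $1\le i\le k$. The matrix $\mathsf S_k$ has the rows $l_ix_i$ and $\sum_ix_i$.
\item For $k\ge2$ and $e\in\{1,2\}$, put $l_i=\eta_0+i\eta_1+i^2\eta_2$ for $1\le i\le k$. The matrix $\mathsf F_{k,e}$ has the rows $l_i^ex_i$, $\eta_3^2x_i$, and $\sum_ix_i$.
\item For $k\ge1$, put $l_i=\eta_0+i\eta_1+i^3\eta_2$ for $-k\le i\le k$. The matrix $\mathsf T_k$ has the rows $l_ix_i+\eta_2x_{i+1}$ and $\eta_3x_i$, where $x_{k+1}=0$.
\end{itemize}
All of these are admissible. In the last family, the determinant of $l_h,l_i,l_j$ is a Vandermonde determinant times $h+i+j$. So the lines $l_i=0$ in the plane $\eta_3=0$ meet only in double and triple points, and the triple points correspond to the three-element subsets of $\{-k,\dots,k\}$ with sum $0$. This is the dual of the classical configuration of points on a cubic curve from the orchard problem. Let $\delta_k$ and $\tau_k$ be the numbers of double and triple points.

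\begin{proposition}\label{prop:blocks}
Let $p>3k$. The support of each of these matrices is the reduction of a finite union of $\Q$-rational lines and points that does not depend on $\O$. Each $D$ is a rational function of $q$ and $t$, independent of $\O$, whose denominator divides a product of $1+t+\dots+t^{\sigma-1}$ and factors $1-q^it^j$ with $i,j\ge1$. Moreover,
\begin{align*}
D_{\mathsf S_k}&\equiv-\tbinom k3\frac1\sigma\Bigl(1+\frac{c_1+3\phi_1}2\,\varepsilon\Bigr)-\tbinom k2\phi_1\varepsilon,\\
D_{\mathsf F_{k,1}}&\equiv-\tbinom k2\phi_1\varepsilon,\\
D_{\mathsf F_{k,2}}&\equiv-\tbinom k2\bigl(\tfrac13\phi_1+\tfrac23\phi_3\bigr)\varepsilon,\\
D_{\mathsf T_k}&\equiv\Bigl(\bigl(\delta_k+\tfrac32\tau_k-(2k+1)\bigr)\phi_1+\tfrac12\tau_k\phi_4\Bigr)\varepsilon .
\end{align*}
\end{proposition}

\begin{proof}
As $p>3k$, the incidences among the $l_i$ are the same over $\F_q$ as over $\Q$. We use the following observation for the first two families. If $0\le v_i\le r$, then the system $\pi^{v_i}x_i=0$, $\sum_ix_i=0$ over $\O/\pi^r$ has a solution module of length
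\begin{equation}\label{eq:summax}
\textstyle\sum_iv_i-\max_iv_i .
\end{equation}

\emph{The matrix $\mathsf F_{k,e}$.} Apply \eqref{eq:summax} with $v_i=\min\{r,e\nu(l_i),2\nu(\eta_3)\}$. No three of the lines $l_i=0$ in the plane $\eta_3=0$ are concurrent. So the support consists of their $\binom k2$ intersection points, each of type $(x^e,y^e,z^2)$. Now use \eqref{eq:disc} and Lemma~\ref{lem:types}.

\emph{The matrix $\mathsf T_k$.} If $\eta_3$ is a unit, then $\kappa=0$. Otherwise $(\eta_0,\eta_1,\eta_2)$ is primitive, and the bidiagonal matrix formed by the rows $l_ix_i+\eta_2x_{i+1}$ has corank at most $1$ modulo $\pi$. Indeed, if $\eta_2$ is a unit, then the superdiagonal gives an invertible minor. If it is not, then the matrix is diagonal modulo $\pi$, with at most one zero among the entries $\eta_0+i\eta_1$. The Smith form is therefore $\operatorname{diag}(1,\dots,1,\prod l_i)$, and
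\[
\kappa(\eta,r)=\min\bigl\{r,\ \nu(\textstyle\prod_il_i),\ \nu(\eta_3)\bigr\}.
\]
There are $\delta_k$ discs of type $(g_2,z)$, there are $\tau_k$ of type $(g_3,z)$, and there are $(2k+1)(q+1)-2\delta_k-3\tau_k$ of type $(x,y)$. By Lemma~\ref{lem:types}, the sum of the values $\cP_{\mathfrak a}|_{t=1}$ is $(2k+1-\delta_k-\frac32\tau_k)\phi_1-\frac12\tau_k\phi_4$.

\emph{The matrix $\mathsf S_k$.} Apply \eqref{eq:summax} with $v_i=\min\{r,\nu(l_i)\}$. The planes $l_i=0$ are in general position, and the support is the union of their $\binom k2$ lines of intersection. There are $\binom k2(q+1)-3\binom k3$ points on exactly two planes. These have type $(x,y)$, and each contributes
\[
C_2=\frac{(1-t)u}{1-qu}.
\]
There are $\binom k3$ points on three planes. At such a point we take the three forms as coordinates $x,y,z$. A class modulo $\pi^r$ contributes to \eqref{eq:D} only if at least two coordinates vanish modulo $\pi^r$.
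\begin{itemize}
\item If all three vanish, then $\kappa(\eta,r)=2r$ and $\kappa(\eta,r-1)=2r-2$. There is one such class.
\item If two vanish and the third has valuation $h$ with $1\le h<r$, then $\kappa(\eta,r)=r+h$ and $\kappa(\eta,r-1)=r+h-1$. There are $3(q-1)q^{r-h-1}$ such classes.
\end{itemize}
Summing over $r$ and $h$, the point contributes
\[
C_3=\frac{t^\sigma}{1-t^\sigma}\bigl(1-t^2+3(q-1)C_2\bigr).
\]
Thus $D_{\mathsf S_k}=\binom k2(q+1)C_2+\binom k3(C_3-3C_2)$. Here $(q+1)C_2\equiv-\phi_1\varepsilon$, and
\[
C_3-3C_2=\frac{t^\sigma}{1+t+\dots+t^{\sigma-1}}\left(1+t-3t\,\frac{1-qt^\sigma}{1-qt^{\sigma+1}}\right).
\]
The first factor is $\equiv\frac1\sigma\bigl(1+\frac{\sigma+1}2\varepsilon\bigr)$. The second is $\equiv-1+\bigl(1-\frac3{1-q}\bigr)\varepsilon=-1-\frac{1+3\phi_1}2\varepsilon$. Since $\sigma+2=c_1$, their product is as claimed.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}

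The numbers of special points that we need are proportional to $m$, while the whole matrix may have only $m$ columns. This is possible because the blocks have many more special points than columns.

Define the \emph{count} of $\mathsf S_k$, $\mathsf F_{k,e}$, and $\mathsf T_k$ to be $\binom k3$, $\binom k2$, and $\tau_k$, respectively.

\begin{lemma}\label{lem:count}
For each of the four families and each integer $N\ge1$, there is a list of members whose counts add up to $N$ and which have in total $O(N^{2/3})$ columns and $O(N^{2/3})$ lines in their supports. For the family $\mathsf T$, the sum of the $\delta_k$ over the list is $O(N)$.
\end{lemma}

\begin{proof}
The smallest members $\mathsf S_3$, $\mathsf F_{2,e}$, $\mathsf T_1$ have count $1$. Take the largest member with count at most $N$, and complete the list with copies of the smallest member.

For $\mathsf S$ we have $k=O(N^{1/3})$, and fewer than $\binom k2$ copies are needed. For $\mathsf F$ we have $k=O(N^{1/2})$, and fewer than $k$ copies are needed. For $\mathsf T$, the triples $\{i,j,-i-j\}$ with $0<i<j\le k/2$ show that $\tau_k\gg k^2$, and clearly $\tau_{k+1}-\tau_k=O(k)$. So $k=O(N^{1/2})$ and $O(k)$ copies are needed. Finally, $\delta_k\le\binom{2k+1}2$ and $\delta_1=0$.
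\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $m$ be large, $n=94m+5$, and $\sigma=40m$. By Lemma~\ref{lem:count}, choose
\begin{itemize}
\item blocks $\mathsf S_k$ of total count $4\sigma$,
\item blocks $\mathsf T_k$ of total count $2n$,
\item blocks $\mathsf F_{k,2}$ of total count $3n$.
\end{itemize}
Let $L=O(m^{2/3})$ be the total number of lines in their supports, that is, the sum of $\binom k2$ over the blocks $\mathsf S_k$ and of $2k+1$ over the blocks $\mathsf T_k$. Let $\Delta=O(m)$ be the sum of the $\delta_k$. For large $m$, the integer
\[
N=2n+\Delta-L-6
\]
is positive and $O(m)$. Choose, in addition, blocks $\mathsf F_{k,1}$ of total count $N$.

Together these blocks have $O(m^{2/3})$ columns. We fix $m$ so large that this number is at most $m$. We then add $1\times1$ blocks with entry $1$, whose support is empty, until there are exactly $m$ columns.

Two lines or points in $\PP^3$ become disjoint when one of them is moved by a generic linear transformation. We may therefore substitute $\eta\mapsto g\eta$ in each block, with an integer matrix $g$ of non-zero determinant depending on the block, so that the supports of different blocks are disjoint over $\Q$. Choose $p_0$ such that for all $p>p_0$ the matrices $g$ are invertible modulo $p$, the supports remain disjoint modulo $p$, and Proposition~\ref{prop:blocks} applies to every block. For such $p$, the substitutions do not change the functions $D$.

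Let $E$ be the block sum, which is admissible, and let $A=A_E$. The function $\kappa$ is additive in block sums, and on each residue disc it is non-zero for at most one block. So $D_E$ is the sum of the functions $D$ of the blocks. Lemma~\ref{lem:Q} and Proposition~\ref{prop:blocks} give
\begin{align*}
Q+D_E\equiv{}&4+(2c_1+2n\phi_3-n\phi_4)\varepsilon\\
&-4-(2c_1+6\phi_1)\varepsilon-L\phi_1\varepsilon\\
&+\bigl((\Delta+3n)\phi_1+n\phi_4\bigr)\varepsilon-(n\phi_1+2n\phi_3)\varepsilon-N\phi_1\varepsilon\\
={}&(2n+\Delta-L-6-N)\phi_1\varepsilon=0 .
\end{align*}
This holds identically in $q$.

In Proposition~\ref{prop:formula}, the only factors of the denominator that vanish at $t=1$ are the factor $1-t$ of $\zeta_{\O^{n-4}}$ and $1-t^n$. The double zero of $Q+D_E$ cancels both zeros. Hence, for $p>p_0$,
\begin{equation}\label{eq:R}
\zeta^\lhd_{A\otimes\O}(t)=R(q,t)=\frac{P(q,t)}{(1+t+\dots+t^{n-1})(1+t+\dots+t^{\sigma-1})\prod(1-q^it^j)},
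\end{equation}
where $P$ is a polynomial over $\Q$ and the product runs over a finite list of pairs $i,j\ge1$. Neither depends on $\O$. This function is regular at $t=1$.

Since one rational function $R$ serves for all these $\O$, the topological ideal zeta function of $A$ is the constant term of $(1-q^{-1})^nR(q,q^{-s})$, expanded in powers of $q-1$; see \cite[Sections 1 and 5]{Ros15}. Substitute $t=q^{-s}$ in \eqref{eq:R}. Every factor becomes a power series in $q-1$ with coefficients in $\Q[s]$. The leading coefficients of the factors in the denominator are $n$, $\sigma$, and the polynomials $js-i$. None of these vanishes at $s=0$. So every coefficient of the expansion is regular at $s=0$.
\end{proof}

\begin{remark}
The unital $\Q$-algebra generated by the multiplications of $A$ has semisimple quotient $\Q\times\Q$. Rossmann's conjecture on the behaviour of submodule zeta functions at zero \cite[Conjecture E]{Ros17} would therefore give $\zeta^\lhd_{A\otimes\O}$ a double pole at $t=1$ for almost all $p$. So Theorem~\ref{thm:A} contradicts that conjecture too.
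\end{remark}

\section{Subalgebras}\label{sec:sub}

\subsection{Homothety and weights in dimension two}

Let $B$ be a $2$-dimensional $\O$-algebra. Each homothety class of lattices contains exactly one lattice $\Lambda_0\le B$ with $\Lambda_0\not\le\pi B$. Either $\Lambda_0=B$, or
\[
\Lambda_0=\O v+\pi^mB\qquad\text{with }m\ge1\text{ and }v\in\PP^1(\O/\pi^m).
\]
As in \cite{Voll10,Reu}, the \emph{weight} $w$ of the class is the least $w\ge0$ for which $\pi^w\Lambda_0$ is a subalgebra. The subalgebras in the class are the lattices $\pi^j\Lambda_{\max}$ with $j\ge0$, where $\Lambda_{\max}=\pi^w\Lambda_0$ has index $q^{m+2w}$.

All products involving $\pi^mB$ lie in $\Lambda_0$. So the only condition on $w$ is $\pi^wv^2\in\Lambda_0$. In terms of the binary cubic form $\varphi(v)=\det(v,v^2)$, this gives
\begin{equation}\label{eq:w}
w=\max\{0,\ m-\nu(\varphi(v))\}.
\end{equation}
Compare \cite[Chapter 7]{Sno} for zeta functions in dimension two.

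\begin{proposition}\label{prop:two}
If $B$ has dimension $2$, then $\zeta_B(t)$ has a simple pole at $t=1$.
\end{proposition}

\begin{proof}
Let $n_j$ be the number of zeros of $\varphi$ in $\PP^1(\O/\pi^j)$. By \eqref{eq:w},
\[
(1-t^2)\zeta_B(t)=1+\sum_{m\ge1}\ \sum_{v\in\PP^1(\O/\pi^m)}t^{\,3m-2\min\{m,\nu(\varphi(v))\}}.
\]
Multiplying by $1-qt^3$ and telescoping, as in Proposition~\ref{prop:formula}, turns the right-hand side into $1+t^3+(1-t^2)\sum_jn_jt^j$. Thus
\[
(1-qt^3)\zeta_B(t)=\frac{1-t+t^2}{1-t}+\sum_{j\ge1}n_jt^j .
\]
If $\varphi=0$, the last sum is $(q+1)t/(1-qt)$, which is regular at $t=1$. Otherwise, for large $j$, the number $n_j$ is a sum over the roots of $\varphi$ in $\PP^1(\O)$. A root of multiplicity $\mu$ contributes $q^{\,j-\lceil(j-c)/\mu\rceil}$, for an integer $c$ depending on the root. For $\mu>1$ this produces the denominator $1-q^{\mu-1}t^\mu$, which does not vanish at $t=1$. For $\mu=1$ it produces the polar part $q^c/(1-t)$. So $(1-t)(1-qt^3)\zeta_B(t)$ takes a finite positive value at $t=1$.
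\end{proof}

\subsection{Proof of Theorem~\ref{thm:B}}

Write $A=B\oplus\Z_2z$ with $B=\Z_2e\oplus\Z_2f$. We first determine $\Lambda/\Lambda^2$ for the subalgebras $\Lambda$ of $B$.

\begin{lemma}\label{lem:table}
For every homothety class in $B$, the group $\Lambda_{\max}/\Lambda_{\max}^2$ is cyclic, say of order $2^\omega$. The classes are as follows, where $2^F$ is the index of $\Lambda_{\max}$.
\[
\begin{array}{l|c|c|c}
\text{class}&\text{number}&F&\omega\\\hline
\Lambda_0=B&1&0&0\\
v=ae+f,\quad m\ge1&2^m&3m&2m\\
v=e,\quad m=1&1&1&1\\
v=e+bf,\quad b\equiv2\bmod4,\quad m=w+2\ge2&2^w&3w+2&2w+1\\
v=e+bf,\quad b\equiv0\bmod4,\quad m=w+2\ge2&2^w&3w+2&2w+2
\end{array}
\]
\end{lemma}

\begin{proof}
Clearly $B^2=B$. For $m\ge1$ we may take $v=ae+f$, or $v=e+bf$ with $b$ even. In these two cases,
\begin{align*}
(ae+f)^2&=(a+1)e+(4a^2+1)f,&\varphi(v)&=4a^3-1,\\
(e+bf)^2&=(b+b^2)e+(4+b^2)f,&\varphi(v)&=4-b^3.
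\end{align*}
In the first case, $w=m$ by \eqref{eq:w}, and $\nu(v^2)=0$. In the second, $w=\max\{0,m-2\}$ and $\nu(v^2)=\min\{\nu(b),2\}$.

In both cases $vB+Bv=B$. In the first case this is witnessed by $ev=(4a+1)f$ and $ve=e+(4a-1)f$. In the second it is witnessed by $vf=be+(1+b)f$ and $fv=(1+b)e+(b-1)f$. Hence $\Lambda_0^2=\Z_2v^2+2^mB$, which has colength $m+\min\{m,\nu(v^2)\}$ in $B$. Since $\Lambda_{\max}^2=4^w\Lambda_0^2$, we get
\[
\omega=2w+\min\{m,\nu(v^2)\}.
\]
This gives the table.

The quotient is cyclic if and only if $\Lambda_{\max}^2\not\le2\Lambda_{\max}$. For $w>0$ this holds by the minimality of $w$. For $w=0$ we have $\omega\le1$, except when $\Lambda_0=\langle e,4f\rangle$. In that case $e^2=4f\notin2\Lambda_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
A sublattice of $A$ is determined by its projection $\Lambda$ to $B$, its intersection $2^h\Z_2z$ with $\Z_2z$, and a homomorphism $\psi\colon\Lambda\to\Z/2^h$. All products lie in $B$. So the sublattice is a subalgebra if and only if $\Lambda^2\le\Lambda$ and $\psi(\Lambda^2)=0$.

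For $\Lambda=2^j\Lambda_{\max}$, Lemma~\ref{lem:table} gives $\Lambda/\Lambda^2\cong\Z/2^j\oplus\Z/2^{j+\omega}$. A homothety class therefore contributes
\[
t^F\sum_{j,h\ge0}2^{\min\{h,j\}+\min\{h,j+\omega\}}\,t^{2j+h}
=\frac{t^F}{(1-2t)(1-4t^3)}\left(\frac{1-2t^3}{1-t^2}-\frac{t\,(2t)^\omega}{1-t}\right)
\]
to $\zeta_A(t)$. Summing over the table, we find
\begin{align*}
\sum t^F&=1+t+\frac{2t^3+2t^2}{1-2t^3}=\frac{(1+t)(1+2t^2-2t^3)}{1-2t^3},\\
\sum t^F(2t)^\omega&=1+2t^2+\frac{8t^5+2t^3+4t^4}{1-8t^5}.
\end{align*}
Consequently,
\[
\zeta_A(t)=\frac{1-t+2t^2-4t^3-2t^4-12t^5-16t^7+32t^8}{(1-t)(1-2t)(1-4t^3)(1-8t^5)}.
\]
The numerator equals
\[
(1-t)(1-2t)(1+2t+6t^2+10t^3+16t^4+16t^5+16t^6),
\]
which proves the formula.

Every pole thus has $\operatorname{Re}(s)\in\{3/5,\,2/3\}$. The coefficient of $t^i$ in $(1-4t^3)^{-1}(1-8t^5)^{-1}$ has $2$-adic valuation at least $3i/5$, so $a_{2^i}(A)\to0$ in $\Z_2$. Finally, in dimension $1$ the subalgebra zeta function is $1/(1-t)$, and dimension $2$ is Proposition~\ref{prop:two}.
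\end{proof}

\section{Remaining questions}\label{sec:open}

Theorems~\ref{thm:A} and~\ref{thm:B} refute Conjecture~\ref{conj:pole} for both kinds of zeta function. Three narrower questions are not settled here.
\begin{enumerate}
\item Our counterexample for subalgebras is $2$-adic. Is there a ring whose local \emph{subalgebra} zeta functions are regular at $s=0$ for infinitely many primes?
\item Theorem~\ref{thm:A} concerns only the point $s=0$. Can an \emph{ideal} zeta function be regular on the whole line $\operatorname{Re}(s)=0$?
\item Our examples are neither associative nor Lie algebras. Does Conjecture~\ref{conj:pole} hold in either of these classes?
\end{enumerate}

\end{document}
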